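\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of Brascamp-Lieb stability]{A Short Proof of the Sharp Stability of Extremizable Brascamp-Lieb Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

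\begin{abstract}
Ammari recently proved that, for every extremizable Brascamp-Lieb datum, the deficit controls the squared Hellinger distance to the extremizers. We give a short proof of this theorem, for all exponents and with non-Gaussian extremizers allowed. It uses no classification of extremizers, no transport maps and no nearest extremizer, and the non-linear error is handled by one pointwise inequality.
\end{abstract}

\maketitle

\section{Introduction}

A stability theorem for a sharp inequality bounds the distance to the extremizers in terms of the deficit. Theorems of this kind, with optimal exponents, are known for the Sobolev inequality \cite{BE,DEFFL} and the isoperimetric inequality \cite{FMP}. Ammari \cite{A} has recently obtained one for every Brascamp-Lieb inequality that admits extremizers. The purpose of this note is to give a simpler proof of his result.

\subsection{Brascamp-Lieb inequalities}\label{sec:BL}
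A datum $(\mathbf C,p)$ consists of linear surjections $C_i:\R^n\to\R^{n_i}$ and exponents $0<p_i\le1$, for $1\le i\le m$. Its constant $\BL(\mathbf C,p)$ is the best one in
\[
\int_{\R^n}\prod_{i=1}^m f_i(C_ix)^{p_i}\,dx\le \BL(\mathbf C,p)\prod_{i=1}^m\Big(\int_{\R^{n_i}}f_i\Big)^{p_i},\qquad f_i\ge0.
\]
The datum is \emph{extremizable} if this constant is finite and equality holds for some tuple with $0<\int f_i<\infty$. Such a tuple is an \emph{extremizer}.

The datum is \emph{geometric} if its maps are orthogonal projections $P_i$ of $H=\R^n$ onto subspaces $H_i$, and
\begin{equation}\label{eq:frame}
\sum_{i=1}^m p_iP_i=\id_H.
\end{equation}
We use two classical facts. First, geometric data satisfy the inequality of Ball and Barthe \cite[Proposition 2.8]{BCCT}:
\begin{equation}\label{eq:BL}
\int_H\prod_{i=1}^m f_i(P_ix)^{p_i}\,dx\le\prod_{i=1}^m\Big(\int_{H_i}f_i\Big)^{p_i}.
\end{equation}
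Second, every extremizable datum is equivalent to a geometric one \cite[Propositions 3.6 and 6.5]{BCCT}. This means that there are projections $P_i$ satisfying \eqref{eq:frame} and linear isomorphisms $L:\R^n\to H$ and $L_i:\R^{n_i}\to H_i$ with $L_iC_i=P_iL$.

\subsection{The stability question}
Stability was studied for H\"older's inequality by Aldaz \cite{Al}, for Young's inequality by Christ \cite{Ch}, and for general data with $\frac12<p_i<1$ by Bennett and Christ \cite{BC}. The following theorem covers all extremizable data.

\begin{theorem}[Ammari \cite{A}]\label{thm:main}
For every extremizable datum $(\mathbf C,p)$ there is a constant $c=c(\mathbf C,p)>0$ with the following property. Whenever $f_i\ge0$ and $0<\int f_i<\infty$ for all $i$, some extremizer $(g_i)_{1\le i\le m}$ with $\|g_i\|_{L^1}=1$ satisfies
\[
1-\frac{\int_{\R^n}\prod_{i=1}^m f_i(C_ix)^{p_i}\,dx}{\BL(\mathbf C,p)\prod_{i=1}^m\|f_i\|_{L^1}^{p_i}}
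\ \ge\ c\sum_{i=1}^m p_i\bigg\|\sqrt{\frac{f_i}{\|f_i\|_{L^1}}}-\sqrt{g_i}\,\bigg\|_{L^2}^2.
\]
\end{theorem}

Ammari and Figalli \cite{AF} have since adapted the argument of \cite{A} to data whose constant need not be attained. Their result concerns approximation by Gaussians, so it does not include data with non-Gaussian extremizers.

We keep the outline of \cite{A}. A flow reduces the problem to a local one, as in \cite{ChHY,DEFFL}. The deficit is then split into a quadratic form in the square roots of the densities and a remainder, and the form has a spectral gap. The local analysis, which is the bulk of the proof in \cite{A}, is simplified in three ways.

\begin{enumerate}
\item \emph{No nearest extremizer is needed.} In \cite{A}, one invokes Valdimarsson's classification \cite{V}, constructs a nearest extremizer by weak compactness, proves that it is positive, and transports it to the Gaussian. We start from any nearby member of an explicit family and multiply it by an explicit factor. This halves the distance, up to the square root of the deficit, and the four steps above become unnecessary.

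\item \emph{The remainder obeys a pointwise inequality.} As in \cite{A}, we use truncation and the arithmetic-geometric mean inequality. However, we sort sets of indices only by their total weight, and we use the fact that a $1$-Lipschitz truncation decreases variance. This removes the averaging over truncation levels, the analysis of intersections of the $H_i$, and the Gaussian H\"older inequality of \cite{CDP}. The only integral inequality needed for the remainder is \eqref{eq:BL} itself.

\item \emph{One estimate gives both the kernel and the gap.} In \cite{A}, a tensor is maximized over the sphere as one step in identifying the kernel, and the uniform gap is a separate theorem. Applied to eigentensors, the same maximization gives both conclusions, in all degrees $k\ge3$ at once.
\end{enumerate}

The proof also shows that $c$ can be chosen independently of $N$ when the datum is tensored with $\R^N$ (Remark \ref{rem:dim}).

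\subsection{Structure of the paper}
Section \ref{sec:prod} reduces to geometric data and introduces the family of extremizers that we use. Section \ref{sec:gap} proves the spectral gap. Section \ref{sec:proof} proves Theorem \ref{thm:main} and ends with remarks on the exponent and the constant.

\medskip\noindent\textbf{Notation.}
Positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on the datum and may change from line to line. A constant $C_\eta$ may also depend on $\eta$. For $S\subset\{1,\dots,m\}$ we write $p(S)=\sum_{i\in S}p_i$.

\section{Product extremizers}\label{sec:prod}

With $L_i$ as in Section \ref{sec:BL}, the substitution $f_i\mapsto|\det L_i|^{-1}f_i\circ L_i^{-1}$ preserves masses and Hellinger distances, and multiplies the Brascamp-Lieb integral by a fixed constant. We may therefore assume from now on that the datum is geometric. For tuples $f,g$ of probability densities on the spaces $H_i$, set
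\[
\delta(f)=1-\int_H\prod_{i}f_i(P_ix)^{p_i}\,dx,\qquad
d(f,g)^2=\sum_i p_i\big\|\sqrt{f_i}-\sqrt{g_i}\big\|_{L^2(H_i)}^2.
\]
Note that $d$ is a metric and that $d(f,g)^2\le\sum_ip_i\|f_i-g_i\|_{L^1}\le2\sum_ip_i$.

Following \cite{V}, call \emph{independent subspaces} the non-zero spaces of the form $\bigcap_{i\in S}H_i\cap\bigcap_{i\notin S}H_i^\perp$, and list them as $K_1,\dots,K_r$. They are mutually orthogonal. Let $K_0$ be the orthogonal complement of their sum, and write $x=x_0+\dots+x_r$ with $x_j\in K_j$. Every $P_i$ preserves every $K_j$. With $J_i=\{j\ge1:K_j\subset H_i\}$, we have
\begin{equation}\label{eq:split}
P_ix=P_ix_0+\sum_{j\in J_i}x_j,\qquad\text{and}\qquad\sum_{i:\,j\in J_i}p_i=1\quad\text{for } 1\le j\le r,
\end{equation}
the second identity being \eqref{eq:frame} on $K_j$.

\begin{definition}
A \emph{product density} is a function $\rho(x)=\prod_{j=0}^r\rho_j(x_j)$, where $\rho_j$ is any probability density on $K_j$ for $j\ge1$, and $\rho_0$ is a Gaussian density on $K_0$ whose covariance commutes with every $P_i|_{K_0}$. Its \emph{marginals} are the densities $g_i$ of $P_iX$, where $X$ has density $\rho$. Let $\cM$ be the set of all tuples $g=(g_i)$ obtained in this way, and let
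\[
D(f)=\inf_{g\in\cM}d(f,g).
\]
\end{definition}

The infimum is unchanged if we allow only positive $\rho$, because positive densities are dense in $L^1$ among the densities on $K_j$. The family $\cM$ comes from \cite{V}, but we need only the easy fact that its members are extremizers.

\begin{lemma}\label{lem:prod}
The marginals of a product density satisfy $\prod_ig_i(P_ix)^{p_i}=\rho(x)$. In particular, $\delta(g)=0$.
\end{lemma}

\begin{proof}
Let $\rho_0$ have mean $b$ and covariance $\Sigma$. By \eqref{eq:split}, $g_i(P_ix)=\rho_{0,i}(P_ix_0)\prod_{j\in J_i}\rho_j(x_j)$, where $\rho_{0,i}$ is the density of $P_iX_0$. Since $\Sigma$ commutes with $P_i$,
\[
-2\log\rho_{0,i}(P_ix_0)=\big\langle P_i\Sigma^{-1}(x_0-b),x_0-b\big\rangle+\Tr_{K_0}\big(P_i\log(2\pi\Sigma)\big).
\]
This expression is linear in $P_i$, so \eqref{eq:frame} gives $\prod_i\rho_{0,i}(P_ix_0)^{p_i}=\rho_0(x_0)$. Each of the other factors $\rho_j$ appears with total exponent $1$, by \eqref{eq:split}.
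\end{proof}

Given a positive product density $\rho$ and $X\sim\rho$, we write $\E$ for expectation, $\E_i$ for conditional expectation given $P_iX$, and $\|\cdot\|$ for the norm of $L^2(\rho)$. No constant below depends on $\rho$. Applying \eqref{eq:BL} to the functions $W_ig_i$ and using Lemma \ref{lem:prod}, we get
\begin{equation}\label{eq:BLrho}
\E\prod_iW_i^{p_i}\le\prod_i(\E W_i)^{p_i}\qquad\text{whenever each $W_i\ge0$ is a function of $P_iX$.}
\end{equation}

\section{The spectral gap}\label{sec:gap}

Fix a positive product density $\rho$. Let $\cK\subset L^2(\rho)$ be the closed subspace of all sums
\[
u=u_0+u_1+\dots+u_r,
\]
where $u_j$ is a centered square-integrable function of $x_j$, and $u_0$ is required to be of the form $\langle Ax_0,x_0\rangle+\langle \beta,x_0\rangle+\mathrm{const}$ with $A$ symmetric and commuting with every $P_i|_{K_0}$. We study the operator $M=\sum_ip_i\E_i$ on centered functions. The bound $M\le\id$ for such reference measures is the linearized Brascamp-Lieb inequality of Courtade \cite{Co}, and the gap for the standard Gaussian is due to \cite{A}.

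\begin{lemma}\label{lem:gap}
There is $\lambda>0$, depending only on the datum, such that $Mu=u$ for $u\in\cK$, and $\langle Mv,v\rangle\le(1-\lambda)\|v\|^2$ for all centered $v\perp\cK$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is the standard Gaussian density $\gamma$. Indeed, $L^2(\rho)=\bigotimes_jL^2(\rho_j)$, and $\E_i$ acts factor by factor. On $K_0$, substitute $x_0=b+\Sigma^{1/2}z$. Since $\Sigma$ commutes with $P_i$, this preserves both $\E_i$ and the form of $u_0$. On a factor with $j\ge1$, the operator $\E_i$ is either the identity or the orthogonal projection onto the constants. Hence any unitary map $L^2(\rho_j)\to L^2(\gamma_{K_j})$ sending $1$ to $1$ preserves $\E_i$ and $\cK$. Such a map exists because both spaces are separable and infinite-dimensional.

The Hermite expansion \cite[Chapter IV]{J} identifies the centered functions in $L^2(\gamma)$ with the orthogonal sum of the spaces of symmetric tensors $\Sym^k(H)$, $k\ge1$, and $\E_i$ acts in degree $k$ as $P_i^{\otimes k}$. Thus $M$ acts as $M_k=\sum_ip_iP_i^{\otimes k}$. In degree $1$ we have $M_1=\id$, and every linear function lies in $\cK$.

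In degree $2$, viewing tensors as symmetric matrices $A$, we get from \eqref{eq:frame}
\[
\|A\|_{\mathrm{HS}}^2-\langle M_2A,A\rangle=\frac12\sum_ip_i\|P_iA-AP_i\|_{\mathrm{HS}}^2.
\]
So $M_2\le\id$, and its fixed vectors are the matrices commuting with all the $P_i$. Such matrices preserve every $K_j$, so they form exactly the degree-two part of $\cK$. The space is finite-dimensional, so there is a gap in this degree.

Now let $k\ge3$. The degree-$k$ part of $\cK$ is $\bigoplus_{j\ge1}\Sym^k(K_j)$, and $M_k$ fixes it by \eqref{eq:split}. A symmetric tensor orthogonal to it lies in the sum of the blocks $K_{j_1}\otimes\dots\otimes K_{j_k}$ other than $K_1^{\otimes k},\dots,K_r^{\otimes k}$. Each block is invariant under $M_k$. Let $T\neq0$ be an eigenvector in one of these blocks, with eigenvalue $\sigma$. Choose unit vectors $e_\ell\in K_{j_\ell}$ maximizing $\mu=\langle T,e_1\otimes\dots\otimes e_k\rangle$. Then $\mu>0$ and
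\[
\sigma\mu=\sum_ip_i\langle T,P_ie_1\otimes\dots\otimes P_ie_k\rangle\le\mu\sum_ip_i\prod_{\ell=1}^k|P_ie_\ell|.
\]
Among the $e_\ell$ we can pick three, say $e_1,e_2,e_3$, that do not all lie in one independent subspace. Since $|P_ie_\ell|\le1$,
\[
\sigma\le\sum_ip_i|P_ie_1||P_ie_2||P_ie_3|\le\sum_ip_i\,\frac{|P_ie_1|^2+|P_ie_2|^2+|P_ie_3|^2}3=1.
\]
Equality in the second inequality would force $|P_ie_1|=|P_ie_2|=|P_ie_3|\in\{0,1\}$ for every $i$. This would put the three vectors in one independent subspace, so the inequality is strict. The possible triples range over a finite union of products of spheres that does not depend on $k$. Hence $\sigma$ is bounded away from $1$, uniformly in $k$.
\end{proof}

For a tuple $h=(h_i)$ in $L^2(\rho)$, with each $h_i$ a function of $P_iX$, define
\[
Q(h)=\sum_ip_i\Var(h_i)-\Var\Big(\sum_ip_ih_i\Big).
\]

\begin{corollary}\label{cor:gap}
For every such $h$ there is $u\in\cK$ with
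\[
\|u\|^2\le\sum_ip_i\|h_i\|^2\qquad\text{and}\qquad Q(h)\ge\lambda\sum_ip_i\|h_i-\E h_i-\E_iu\|^2.
\]
In particular, $Q\ge0$.
\end{corollary}

\begin{proof}
We may assume that the $h_i$ are centered. Write $\sum_ip_ih_i=u+v$ with $u\in\cK$ and $v\perp\cK$, and put $h_i^\circ=h_i-\E_iu$. Since $Mu=u$,
\[
\sum_ip_ih_i^\circ=v,\qquad B:=\sum_ip_i\|h_i^\circ\|^2=\sum_ip_i\|h_i\|^2-\|u\|^2.
\]
This gives the bound on $\|u\|$, and also $Q(h)=B-\|v\|^2$. By Cauchy-Schwarz,
\[
\|v\|^2=\sum_ip_i\langle h_i^\circ,\E_iv\rangle\le\sqrt{B\,\langle Mv,v\rangle}\le\sqrt{(1-\lambda)B}\,\|v\|.
\]
Therefore $Q(h)\ge\lambda B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the theorem in the following form.

\begin{theorem}\label{thm:geo}
For a geometric datum, $\delta(f)\ge cD(f)^2$ for every tuple $f$ of probability densities.
\end{theorem}

This implies Theorem \ref{thm:main}. Indeed, reduce to a geometric datum as in Section \ref{sec:prod}, and normalize the $f_i$. If $\delta(f)=0$, take $g=f$. Otherwise take $g\in\cM$ with $d(f,g)^2\le2\delta(f)/c$, which is an extremizer by Lemma \ref{lem:prod}.

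We begin with the pointwise inequality. For $t\in[-1,\infty)^m$, let $|t|=\max_i|t_i|$ and, as in \cite{A},
\[
q(t)=\sum_ip_it_i^2-\Big(\sum_ip_it_i\Big)^2,\qquad R(t)=\Big(1+\sum_ip_it_i\Big)^2-\prod_i(1+t_i)^{2p_i}.
\]
Taylor's formula gives $R(t)=q(t)+O(|t|^3)$ for $|t|\le\frac12$.

\begin{lemma}\label{lem:point}
Let $0<\eta\le\frac12$, and let $\bar t_i$ be the point of $[-\eta^2,\eta^2]$ nearest to $t_i$. Then, for all $t\in[-1,\infty)^m$,
\[
R(t)\ge q(\bar t\,)-C\eta|t|^2-C_\eta\sum_{S:\,p(S)>1}\ \prod_{i\in S}|t_i|^{2p_i}.
\]
\end{lemma}

\begin{proof}
Let $S=\{i:|t_i|>\eta^3\}$, and note that $q(\bar t\,)\le C\eta^4$.

\emph{Case 1: $p(S)>1$.} For $i\in S$, both $1$ and $1+t_i$ are at most $2\eta^{-3}|t_i|$. For $i\notin S$, we have $1+t_i\le2$. Hence
\[
q(\bar t\,)-R(t)\le C+\prod_i(1+t_i)^{2p_i}\le C_\eta\prod_{i\in S}|t_i|^{2p_i}.
\]

\emph{Case 2: $p(S)\le1$ and $|t|>\eta$.} Put $a=1+\sum_{i\in S}p_it_i\in[0,1+|t|]$. The arithmetic-geometric mean inequality, with weight $1-p(S)$ on the number $1$, gives $\prod_{i\in S}(1+t_i)^{p_i}\le a$. Therefore
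\[
R(t)\ge\big(a+O(\eta^3)\big)^2-a^2\big(1+O(\eta^3)\big)\ge-C\eta^3(1+|t|)^2\ge-C\eta|t|^2.
\]
This suffices, because $q(\bar t\,)\le C\eta^4\le C\eta|t|^2$.

\emph{Case 3: $p(S)\le1$ and $|t|\le\eta$.} By Taylor's formula, it is enough to show that $q(t)\ge q(\bar t\,)-C\eta|t|^2$. If $|t|\le\eta^2$, then $\bar t=t$. Otherwise, replacing the coordinates outside $S$ by $0$ changes $q(t)$ and $q(\bar t\,)$ by at most $C\eta^3|t|\le C\eta|t|^2$. After this replacement, $q(t)$ is the variance of a random variable that takes the value $t_i$ with probability $p_i$, for $i\in S$, and the value $0$ with probability $1-p(S)$. Likewise, $q(\bar t\,)$ is the variance of its truncation. A $1$-Lipschitz map does not increase variance, so $q(\bar t\,)\le q(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
\mbox{}

\smallskip\noindent\textbf{Step 1 (Reduction to a local estimate).}
It suffices to find $\epsilon_0>0$ such that
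\begin{equation}\label{eq:local}
D(f)\le\epsilon_0\quad\Longrightarrow\quad\delta(f)\ge\frac\lambda4D(f)^2.
\end{equation}
To see this, we use Gaussian convolution, as in \cite{AF}. Let $\gamma_\tau$ be the centered Gaussian density on $H$ with covariance $\tau\,\id$. It is a product density; call its marginals $\gamma_{\tau,i}$. Put $f^\tau_i=f_i*\gamma_{\tau,i}$, $f^0=f$ and $F(x)=\prod_if_i(P_ix)^{p_i}$. Lemma \ref{lem:prod} and \eqref{eq:BL} give
\[
F*\gamma_\tau(x)=\int_H\prod_i\big[f_i(P_iy)\,\gamma_{\tau,i}(P_ix-P_iy)\big]^{p_i}dy\le\prod_if_i^\tau(P_ix)^{p_i}.
\]
Integrating in $x$ yields $\delta(f^\tau)\le\delta(f)$. (This is Ball's argument, see \cite[Lemma 6.1]{BCCT}.) The path $f^\tau$ is continuous in $L^1$, so $D(f^\tau)$ is continuous on $[0,\infty)$. Moreover $D(f^\tau)\to0$ as $\tau\to\infty$, because
\[
\|f_i^\tau-\gamma_{\tau,i}\|_{L^1}\le\int f_i(y)\,\big\|\gamma_{1,i}(\cdot-y/\sqrt\tau)-\gamma_{1,i}\big\|_{L^1}\,dy\longrightarrow0.
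\]
So if $D(f)>\epsilon_0$, then $D(f^\tau)=\epsilon_0$ for some $\tau$, and \eqref{eq:local} gives $\delta(f)\ge\lambda\epsilon_0^2/4$. Since $D(f)^2\le2\sum_ip_i$, the theorem follows.

\medskip\noindent\textbf{Step 2 (The deficit controls the quadratic form).}
Let $g$ be the marginals of any positive product density $\rho$, and set
\[
\epsilon=d(f,g),\qquad h_i=\sqrt{f_i/g_i}\,(P_iX)-1.
\]
Then $\sum_ip_i\|h_i\|^2=\epsilon^2$ and $\E(2h_i+h_i^2)=0$. We claim that, for every $\theta>0$,
\begin{equation}\label{eq:Qdelta}
Q(h)\le\delta(f)+\theta\epsilon^2
\end{equation}
as soon as $\epsilon$ is below a threshold depending only on $\theta$ and $p$.

We have $q(t)+R(t)=1+\sum_ip_i(2t_i+t_i^2)-\prod_i(1+t_i)^{2p_i}$, so Lemma \ref{lem:prod} gives
\[
\delta(f)=1-\E\prod_i(1+h_i)^{2p_i}=\E\,q(h)+\E\,R(h).
\]
Apply Lemma \ref{lem:point} with $t=h$. By \eqref{eq:BLrho}, with $W_i=h_i^2$ for $i\in S$ and $W_i=1$ otherwise,
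\[
\E\prod_{i\in S}|h_i|^{2p_i}\le C\epsilon^{2p(S)}.
\]
Next, $\E\,q(h)=Q(h)+q(\E h)$, and the same identity holds for $\bar h$. Both $\E h_i$ and $\E\bar h_i$ are at most $C_\eta\epsilon^2$ in absolute value, since $\E h_i=-\frac12\|h_i\|^2$ and $|\bar h_i-h_i|\le\eta^{-2}h_i^2$. Altogether,
\[
\delta(f)\ge Q(h)+Q(\bar h)-C\eta\epsilon^2-C_\eta\Big(\epsilon^4+\sum_{S:\,p(S)>1}\epsilon^{2p(S)}\Big).
\]
As $Q(\bar h)\ge0$, we obtain \eqref{eq:Qdelta} by choosing first $\eta$ and then $\epsilon$ small.

\medskip\noindent\textbf{Step 3 (Improving the extremizer).}
Let $u=u_0+\dots+u_r\in\cK$ be given by Corollary \ref{cor:gap}. Its terms are orthogonal, so $\|u_j\|\le\epsilon$. For small $\epsilon$, we define a new density by
\[
\rho'=\mathrm{const}\cdot\rho\,e^{2u_0}\prod_{j=1}^r(1+u_j)^2,
\]
and compare its marginals with $f$.

Any polynomial $v$ of degree at most two in $X_0=b+\Sigma^{1/2}Z$, with $Z$ standard Gaussian, satisfies $|v|\le C\|v\|(1+|Z|^2)$. Hence
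\begin{equation}\label{eq:exp}
\|e^v-1-v\|\le\big\|v^2e^{|v|}\big\|\le C\|v\|^2\qquad\text{if }\|v\|\le c.
\end{equation}
In particular, $\rho_0e^{2u_0}$ is integrable. It is therefore a multiple of a Gaussian density, whose inverse covariance $\Sigma^{-1}-4A$ commutes with the $P_i$; here $A$ is the matrix in $u_0$. So $\rho'$ is a product density, and its marginals $g'$ belong to $\cM$.

Because $A$ commutes with $P_i$, the polynomial $u_0$ is a sum of centered polynomials in the two independent vectors $P_iX_0$ and $X_0-P_iX_0$. The first summand is $\E_iu_0$. Consequently,
\[
\sqrt{g_i'/g_i}\,(P_iX)=\frac{|w_i|}{\|w_i\|},\quad\text{where}\quad w_i=e^{\E_iu_0}\prod_{j\in J_i}(1+u_j),\qquad\text{and}\qquad\E_iu=\E_iu_0+\sum_{j\in J_i}u_j.
\]
Expand the product defining $w_i$, using \eqref{eq:exp}. The $L^2$ norm of a product of independent variables is the product of their norms, so $\|w_i-1-\E_iu\|\le C\epsilon^2$. Since $\E_iu$ is centered, it follows that $\|w_i\|=1+O(\epsilon^2)$. Finally $1+h_i\ge0$, so removing the absolute value from $w_i$ can only increase its distance to $1+h_i$:
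\[
\big\|\sqrt{f_i}-\sqrt{g_i'}\big\|_{L^2(H_i)}=\Big\|1+h_i-\frac{|w_i|}{\|w_i\|}\Big\|\le\Big\|1+h_i-\frac{w_i}{\|w_i\|}\Big\|\le\|h_i-\E h_i-\E_iu\|+C\epsilon^2.
\]
By Corollary \ref{cor:gap} and \eqref{eq:Qdelta} with $\theta=\lambda/16$, there is thus $\epsilon_0>0$ such that, whenever $\epsilon\le2\epsilon_0$,
\[
D(f)\le d(f,g')\le\sqrt{Q(h)/\lambda}+C\epsilon^2\le\sqrt{\delta(f)/\lambda}+\frac\epsilon2.
\]
If $D(f)\le\epsilon_0$, we may choose $g$ so that $\epsilon$ is arbitrarily close to $D(f)$. This gives $D(f)\le2\sqrt{\delta(f)/\lambda}$, which is \eqref{eq:local}.
\end{proof}

\begin{remark}[Sharpness]
As shown in \cite{A}, the estimate \eqref{eq:Qdelta} also implies that the exponent $2$ cannot be lowered when some $p_i<1$ with $H_i\ne\{0\}$, say $i=1$. Let $g$ be the standard Gaussian tuple, and let $f=((1+s\phi)g_1,g_2,\dots,g_m)$, where $\phi\neq0$ is bounded and centered. As $s\downarrow0$, we have $\delta(f)=O(s^2)$ and $d(f,g)=O(s)$, while $Q(h)=p_1(1-p_1)\Var\sqrt{1+s\phi}$ is of order $s^2$. Let $g'$ be any normalized extremizer with $d(f,g')\le s$, and put $h_i'=\sqrt{g_i'/g_i}\,(P_iX)-1$. Applied to $g'$, \eqref{eq:Qdelta} gives $Q(h')=o(s^2)$. Since $\sqrt Q$ is a seminorm and $Q(h-h')\le d(f,g')^2$, the distance $d(f,g')\ge\sqrt{Q(h)}-\sqrt{Q(h')}$ is at least of order $s$.
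\end{remark}

\begin{remark}[Dependence on the dimension]\label{rem:dim}
Since $r\le2^m$, the constants in the proof depend only on $p$, on $\lambda$, and on those in \eqref{eq:exp}. The last can be taken absolute. Indeed, hypercontractivity gives $\|v\|_{L^k}\le(k-1)\|v\|$ for $k\ge2$ and polynomials of degree at most two \cite[Chapter V]{J}, whence $\|e^v-1-v\|\le\sum_{k\ge2}(2e\|v\|)^k$.

Next, decrease $\lambda$ if necessary, so that the eigenvalues of $M_2$ other than $1$ are at most $1-\lambda$ on all of $H\otimes H$. The proof of Lemma \ref{lem:gap} then gives the same bound for $M_k$ on all of $H^{\otimes k}$, for every $k$. Replacing $P_i$ by $P_i\otimes\id_{\R^N}$ only tensors $M_k$ with an identity, and so leaves its eigenvalues unchanged. Thus one constant $c$ serves in Theorem \ref{thm:main} for all the data $((C_i\otimes\id_{\R^N})_i,p)$, $N\ge1$. An example is Young's inequality for non-negative functions on $\R^N$, with fixed Lebesgue exponents in $(1,\infty)$.
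\end{remark}

\end{document}
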